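# A nonlinear Darcy law with memory for planar Navier–Stokes flow at arbitrary pore Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize the non-stationary Navier–Stokes equations in a periodically perforated planar domain, in the critical scaling where inertia and viscosity balance inside each pore. For every square-integrable force and every finite time interval, subsequences of the solutions converge strongly, in the two-scale sense, to solutions of a nonlinear Darcy law with memory. The data need not be small, and no regularity of the limit is assumed. The main difficulty is to localize the energy inequality, because both the energy flux and the pressure are critical. We do this with a lattice mean-value operator and a sum of logarithmic boundary-layer correctors. While the limit is regular, the whole family converges at the rate $\sqrt\varepsilon$.

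## 1. Introduction

### 1.1. Motivation and main results

Let $Y=(-\frac12,\frac12)^2$, and let $Y_s\subset Y$ be the closure of a smooth simply connected domain. Put $Y_f=Y\setminus Y_s$ and $\omega=\mathbb R^2\setminus\bigcup_{k\in\mathbb Z^2}(k+Y_s)$. From a bounded Lipschitz domain $\Omega\subset\mathbb R^2$ we remove the obstacles $\varepsilon(k+Y_s)$ with $\operatorname{dist}(\varepsilon k,\mathbb R^2\setminus\Omega)\ge2\varepsilon$. In the remaining set $\Omega_\varepsilon$ we consider

$$
\begin{cases}
\partial_tu_\varepsilon+\varepsilon\,u_\varepsilon\cdot\nabla u_\varepsilon-\varepsilon^2\Delta u_\varepsilon+\nabla p_\varepsilon=f,\quad \nabla\cdot u_\varepsilon=0&\text{in }\Omega_\varepsilon\times(0,T),\\
u_\varepsilon=0\ \text{ on }\partial\Omega_\varepsilon\times(0,T),\qquad u_\varepsilon|_{t=0}=0.
\end{cases}\tag{1.1}
$$

For $f\in L^2(\Omega\times(0,T))^2$ there is a unique finite-energy solution, continuous in time with values in $L^2$ [Te]. We extend it by zero. It satisfies

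$$
\sup_t\|u_\varepsilon(t)\|_{L^2(\Omega)}+\varepsilon\|\nabla u_\varepsilon\|_{L^2(\Omega\times(0,T))}\le C.\tag{1.2}
$$

Without the convective term, the limit is Darcy's law with memory, $u_0=A*(f-\nabla p_0)$ [Li, Al, Mi1]. Wang, Xu and Zhang [WXZ] proved that the error is $O(\sqrt\varepsilon)$. This linear law describes slow flow, and our aim is to find what replaces it when inertia matters.

The factor $\varepsilon$ in (1.1) is the critical one, since all terms then have the same size at the pore scale. Indeed, $\sqrt\varepsilon\,u_\varepsilon(x,t/\sqrt\varepsilon)$ solves the usual Navier–Stokes equations with viscosity $\varepsilon^{3/2}$. A pore Reynolds number placed in front of the convective term can be absorbed into the size of $f$.

The cell problem is now nonlinear. Given a force $F(t)\in\mathbb R^2$, we seek periodic $(W,\pi)$ with

$$
\partial_tW+W\cdot\nabla W-\Delta W+\nabla\pi=F(t),\quad\nabla\cdot W=0\ \text{ in }\omega,\qquad W|_{\partial\omega}=0,\quad W|_{t=0}=0 .
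$$

Let $\mathcal V=\{\phi\in H^1_{\rm per}(Y)^2:\nabla\cdot\phi=0,\ \phi=0\text{ on }Y_s\}$ and $\bar\phi=\int_Y\phi$. We allow $F=\partial_t\mathcal F$, where $\mathcal F\in L^1(0,T)^2$ is extended by zero to $t<0$. A solution is a field $W\in L^2(0,T;\mathcal V)$ such that

$$
\mathcal L(W;\phi)(t):=\int_YW(t)\cdot\phi+\int_0^t\!\!\int_Y(\nabla W-W\otimes W):\nabla\phi=\mathcal F(t)\cdot\bar\phi\tag{1.3}
$$

for all $\phi\in\mathcal V$ and a.e. $t$. There is at most one solution (Lemma 7.2). We call it $\mathcal W[F]$ and put $\mathcal K[F]=\int_Y\mathcal W[F]$.

The operator $\mathcal K$ is causal and depends only on $Y_s$. Its linearization at $0$ is $F\mapsto A*F$. The *nonlinear Darcy law with memory* is

$$
u_0(x,\cdot)=\mathcal K\big[f(x,\cdot)-\nabla p_0(x,\cdot)\big],\qquad\nabla\cdot u_0=0\ \text{ in }\Omega,\qquad u_0\cdot\vec n=0\ \text{ on }\partial\Omega.\tag{1.4}
$$

Convergence will be stated for the unfolded velocity [CDG],

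$$
U_\varepsilon(x,y,t)=u_\varepsilon(\varepsilon k+\varepsilon y,t)\qquad\text{for }x\in\varepsilon(k+Y),\ y\in Y .
$$

We also put $P_\varepsilon(t)=\int_0^tp_\varepsilon$, extended to each obstacle by its mean over the fluid part of the cell.

**Theorem 1.1 (homogenization for arbitrary data).** *Let $0<T<\infty$ and $f\in L^2(\Omega\times(0,T))^2$. For every sequence $\varepsilon\to0$ there are a subsequence and*

$$
U\in L^2(\Omega\times(0,T);\mathcal V)\cap L^\infty(0,T;L^2(\Omega\times Y)),\qquad P_0\in L^\infty(0,T;W^{1,1}(\Omega))
$$

*with the following properties.*

1. *$U_\varepsilon\to U$ strongly in $L^q(\Omega;L^2(Y\times(0,T)))$ for every $1\le q<2$.*
2. *$P_\varepsilon(t)\to P_0(t)$ in $L^1_{\rm loc}(\Omega)/\mathbb R$ for every $t$.*
3. *With $p_0=\partial_tP_0$, one has $U(x,\cdot,\cdot)=\mathcal W[f(x,\cdot)-\nabla p_0(x,\cdot)]$ for a.e. $x\in\Omega$. The weak limit $u_0=\int_YU\,dy$ of $u_\varepsilon$ solves (1.4).*

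In particular, (1.4) has a global weak solution for every force. The next result extends the velocity estimate of [WXZ] to (1.1).

**Theorem 1.2 (error estimates).** *(i) Suppose that (1.4) has a solution on $(0,T')$, $T'\le T$, such that $F=f-\nabla p_0\in\operatorname{Lip}(\overline\Omega;L^2(0,T')^2)$. Put $U(x,\cdot,\cdot)=\mathcal W[F(x,\cdot)]$. Then the whole family satisfies*

$$
\sup_{t\le T'}\|(U_\varepsilon-U)(t)\|_{L^2(\Omega\times Y)}+\|\nabla_y(U_\varepsilon-U)\|_{L^2(\Omega\times Y\times(0,T'))}\le C\sqrt\varepsilon .
$$

*(ii) If $\partial\Omega\in C^{2,\alpha}$ and $f\in L^2(0,T;C^{1,\alpha}(\overline\Omega)^2)$ with $0<\alpha<1$, such a solution exists for some $T'>0$. One may take $T'=T$ when $f$ is small in this norm.*

Two questions have to be answered to prove Theorem 1.1.

**Q1.** *Why should the flow become locally periodic?* The bound (1.2) does not compare neighbouring cells, so $u_\varepsilon\otimes u_\varepsilon$ could leave an unknown Reynolds stress in the limit. A global relative-energy argument needs a limit that is bounded in $x$, and no such bound is available. We argue instead near almost every point, with a Gronwall constant that depends on the point.

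**Q2.** *How can the energy be localized?* By (1.2), the flux $\varepsilon|u_\varepsilon|^2u_\varepsilon$ is bounded in $L^1$ but need not be small. The convective drag is also only in $L^1$, so the natural bound for the pressure misses $L^2$ by a logarithm. Sections 3 and 4 construct a test function that recovers this logarithm.

**Remark 1.3.** We do not prove that weak solutions of (1.4) are unique, which is why Theorem 1.1 involves a subsequence. The endpoint $q=2$ and the three-dimensional case also remain open.

### 1.2. Relation to other works

The Navier–Stokes system with two pressures was derived formally by Sanchez-Palencia [SP] and J.-L. Lions [Li]. Mikelić [Mi2] and Marušić-Paloka and Mikelić [MM] justified it for stationary flow with small data. For non-stationary flow, Höfer [Ho] treats dilute media in regimes where the friction is linear, reviews the critical case, and lists non-vanishing particle Reynolds numbers among the open problems; see also [HH]. Error estimates for the linear laws are proved in [Sh, WXZ, Lo]. We know of no earlier derivation of (1.4) from (1.1).

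The closest work is that of P.-L. Lions and Masmoudi [LM] on the planar Euler equations. They obtained a global two-scale limit along subsequences when the scaled vorticity is bounded. Our plan of deducing compactness from the stability of the cell problem is in the spirit of their paper. No-slip walls create vorticity, however, so here only (1.2) is at hand.

Several other tools are borrowed. The logarithmic cut-off is Hopf's (see [Ga]). The need to separate a harmonic part of the flow is familiar from Wolf's local pressure [Wo]. We also use Campanato's iteration, Young's dyadic estimate of Stieltjes integrals, and a logarithmic choice of exponent in the manner of Yudovich.

### 1.3. Structure of the paper

Section 2 states the local energy estimate on which the proof rests. Section 3 establishes regularity in time, and Section 4 constructs the boundary-layer correctors. Sections 5 and 6 prove the two theorems. Section 7 contains two auxiliary lemmas.

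### 1.4. Notations

1. *Sets and norms.* $Q_r(x)$ is the open square with centre $x$ and half-side $r$, and $Q_r=Q_r(0)$. The cells are $\square_k=\varepsilon(k+Y)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the spatial $L^2$ product and norm, and $|g|_k=\varepsilon^{-1}\|g\|_{L^2(\square_k)}$. Constants in $\lesssim$ depend only on $Y_s$, $T$ and fixed cut-off functions.

2. *Derivatives.* Put $D=\varepsilon\nabla$, $a^\perp=(-a_2,a_1)$ and $(a\otimes b):D\phi=a_ib_jD_i\phi_j$. The symbol $\nabla_\varepsilon$ denotes difference quotients of step $\varepsilon$. Functions vanish for $t<0$, and $\delta_hg(t)=g(t)-g(t-h)$. The step $h$ always ranges over $\{1,\frac12,\frac14,\dots\}$.

3. *Cell inequalities.* Let $d$ be the distance to the obstacles divided by the period. If $g$ vanishes on the obstacle of $\square_k$, the inequalities of Hardy and Ladyzhenskaya give, on that cell,
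$$
\|g\|\lesssim\|g/d\|\lesssim\|Dg\|,\qquad\varepsilon\|g\|_{L^4}^2\lesssim\|g\|\,\|Dg\|.\tag{1.5}
$$
An *admissible* field is a compactly supported, divergence-free $H^1$ field that vanishes on the obstacles.

4. *A collapsing map.* Fix closed squares $O\Subset O'\Subset Y$ centred at $0$, with $Y_s\Subset O$. Fix a smooth map $\kappa$ of $\mathbb R^2$ such that $\kappa(y)-y$ is periodic, $\kappa=0$ on $O'$, and $\kappa(y)=y$ near $\partial Y$. Put $\kappa_\varepsilon=\varepsilon\kappa(\cdot/\varepsilon)$. For $\zeta\in C_c^\infty$, the function $\zeta\circ\kappa_\varepsilon$ is constant on each $\varepsilon(k+O')$. All derivatives $D^i\nabla_\varepsilon^j$ of this function and of its gradient are bounded uniformly in $\varepsilon$.

5. *Hopf's cut-off.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Take $\ell_0$ so small that $\{0<d\le\ell_0\}$ is a smooth collar inside the squares $\varepsilon(k+O)$. For $\ell\le\ell_0$ let $\theta_\ell=\chi(\log\ell/\log d)$. Then $\theta_\ell=1$ for $d\le\ell^2$, $\theta_\ell=0$ for $d\ge\ell$, and
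$$
|D^i\theta_\ell|\lesssim d^{-i}/|\log\ell|\qquad(1\le i\le4).\tag{1.6}
$$

## 2. Sketch of the proof

### 2.1. The local setting

Fix $x_0$ and $r$ with $\overline{Q_{8r}(x_0)}\subset\Omega$. The field $u(x,t)=u_\varepsilon(x_0+rx,t)$ solves the same equations in $Q_8$, with period $\varepsilon/r$ and force $f(x_0+rx,t)$. Until the end of Subsection 5.1 we call these $\varepsilon$ and $f$ again, and we suppress the shift of the lattice. For small $\varepsilon$ and admissible $\phi$ supported in $Q_8$,

$$
\tfrac{d}{dt}\langle u,\phi\rangle+\langle Du,D\phi\rangle=\langle u\otimes u,D\phi\rangle+\langle f,\phi\rangle.\tag{2.1}
$$

Put $J(t)=\|Du(t)\|_{L^2(Q_8)}+\|f(t)\|_{L^2(Q_8)}$, and let $M\ge1$ be an upper bound for $\|J\|_{L^2(0,T)}$.

We first remove a periodic average from $u$. Fix $\varpi_0\in C_c^\infty(Q_1)$ with integral one, let $\varpi=\varpi_0*(\varepsilon^{-2}1_{\varepsilon Y})$, and set

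$$
V=\varepsilon^2\sum_k(\varpi u)(\cdot+\varepsilon k),\qquad u'=u-V.
$$

The field $V$ is periodic and vanishes on the obstacles. Since $\varepsilon^2\sum_k\varpi(\cdot+\varepsilon k)=1$, the map $u\mapsto V$ fixes periodic fields.

We shall use four quantities:

$$
E=\sup_t\inf_{V_0\text{ periodic}}\|u(t)-V_0\|^2_{L^2(Q_8)},\qquad E_c=\sup_t\max_{\square_k\subset Q_8}\|u(t)\|_{L^2(\square_k)}^2,
$$

$$
\beta=\Big\|f-\frac1{|Q_8|}\int_{Q_8}f\Big\|_{L^2(Q_8\times(0,T))},\qquad
\nu(t)=\sup_b\Big\|\varepsilon^2\sum_kb(\varepsilon k)Du'(\varepsilon(k+\cdot),t)\Big\|_{L^2(Y)}.
$$

The last supremum is over $1$-Lipschitz functions $b$ supported in $\overline{Q_7}$. Write $\bar\nu=\|\nu\|_{L^2(0,T)}$.

For $0<\rho\le1$, Lemma 3.2 provides an average $S$ of lattice translations of length at most $\rho$. Put

$$
\Pi=I-S,\qquad w=\Pi u=\Pi u',\qquad v=Su',\qquad\text{so that}\quad u=V+v+w .
$$

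The field $w$ is divergence-free and vanishes on the obstacles. Unless a domain is indicated, norms of $u,u'$ are taken over the cells meeting $Q_7$, and norms of $v,w$ over those meeting $Q_5$.

The symbols $o(1)$ and $O(\varepsilon^\infty)$ refer to $\varepsilon\to0$ with $x_0,r,\rho$ fixed, and are uniform in $t$. By (1.2), $E$ and $\sup_t|V|_k$ stay bounded in this limit. The definitions give

$$
\|u'\|_{L^2(Q_8)}\lesssim E^{1/2},\qquad|DV|_k+\|Du'\|+\nu\lesssim J,\qquad\beta\le M,\qquad E_c\lesssim E+o(1).\tag{2.2}
$$

### 2.2. Outline of the proof of Theorem 1.1

Below, $\sigma(\rho)$ denotes a bounded function, depending only on $Y_s$ and $T$, that tends to zero with $\rho$.

**Proposition 2.1 (local energy estimate).** *There are constants $C_M$ and $C_\rho$, depending only on their subscripts and on $Y_s,T$, such that*

$$
\sup_t\|w(t)\|_{L^2(Q_1)}^2\le C_M\Big\{\sigma(\rho)(1+E)^{7/8}+E_c^{1/2}+\beta+C_\rho(\bar\nu E)^{1/2}\Big\}+o(1).\tag{2.3}
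$$

We use this estimate twice. First, its right side is sublinear in $E$, so an iteration bounds $E$ at all small scales around almost every point. A density argument then shows that $E_c\to0$ as $r\to0$. Since $\beta$ and $\bar\nu$ also tend to zero, a second application with small $\rho$ shows that the flow is locally periodic.

This leaves only a possible concentration of energy on a null set. Hopf's cut-off shows that such a concentration exerts no force in the limit.

## 3. Correctors and regularity in time

For $\lambda\ge1$ define

$$
\|\varphi\|_\lambda=\sum_{i\le3,\ j\le2}\lambda^{-j}\|D^i\nabla_\varepsilon^j\varphi\|,\qquad
\|w\|_{-\lambda}=\sup\big\{\langle w,\varphi\rangle:\varphi\in C_c^\infty(Q_4)^2,\ \|\varphi\|_\lambda\le1\big\}.
$$

**Proposition 3.1 (regularity in time).** *There are numbers $\gamma_h\ge0$ with $\sum_h\gamma_h=O(\varepsilon^\infty)$ such that, for all $\lambda\ge1$,*

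$$
\|w(t)\|_{-\lambda}\lesssim\min\{1,\rho\lambda\}\min\{E^{1/2},J(t)\},\tag{3.1}
$$

$$
\Big(\int_0^T\|\delta_hw\|_{-\lambda}^2\,dt\Big)^{1/2}\lesssim M\big(h^{3/4}+h\lambda E^{1/2}\big)+h^{1/2}\gamma_h.\tag{3.2}
$$

The local equation (2.1) does not give such a bound for $u$, because the distant flow can drive a potential flow in $Q_8$ that is rough in time. We choose $S$ so that $\Pi$ annihilates potential flows, up to an exponentially small error.

### 3.1. A mean-value operator

**Lemma 3.2.** *Let $n=\lfloor\rho/\varepsilon\rfloor$ be large. There is an even sequence $(s_k)$, supported in $|k|\le n$, such that*

$$
\sum_ks_k=1,\qquad|s_k|\lesssim n^{-2},\qquad|s_k-s_l|\lesssim n^{-3}|k-l|,\tag{3.3}
$$

*and for which $Sg=\sum_ks_kg(\cdot+\varepsilon k)$ has the following property. Let $\varphi\in C_c^\infty(Q_4)^2$ with $\|\varphi\|_\lambda\le1$. Then there is $z=\nabla^\perp\Theta$, with $\Theta$ Lipschitz, supported in $Q_6$ and constant on each obstacle, such that:*

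*(a) the numbers $Z_k=\sup_{\square_k\cap\varepsilon\omega}(|z|+|Dz|)$ satisfy $\varepsilon^2\sum_kZ_k^2\lesssim1$ and $\max_kZ_k\lesssim\lambda$;*

*(b) $\sum_kz(\cdot+\varepsilon k)=O(\varepsilon^\infty)$ in $W^{1,\infty}(\varepsilon\omega)$;*

*(c) $\langle g,\Pi\varphi-z\rangle=O(\varepsilon^\infty)\|g\|_{L^2(Q_8)}$ for every divergence-free $g\in L^2(Q_8)^2$ vanishing on the obstacles.*

*The errors are uniform in $\varphi$ and $\lambda$.*

*Proof.* In the first two steps we work with period one.

**Step 1. The kernel.** Poincaré's inequality holds in $H^1_0(\omega)$. Testing with exponential weights therefore shows that solutions of the Dirichlet problem in $\omega$ decay exponentially away from their data. It also shows that a bounded harmonic function vanishing on $\partial\omega$ is zero.

Let $\psi_k\in H^1(\mathbb R^2)$ be harmonic in $\omega$, equal to $1$ on $k+Y_s$, and equal to $0$ on the other obstacles. It decays exponentially, and $\sum_k\psi_k=1$. The sequence $c_k=\int\nabla\psi_0\cdot\nabla\psi_k$ is therefore even, decays exponentially, and has sum zero.

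For finitely supported $(b_k)$, Poincaré's inequality on pairs of adjacent cells gives

$$
\sum_{k,l}c_{k-l}b_kb_l=\int\Big|\nabla\sum_kb_k\psi_k\Big|^2\gtrsim\sum_{|k-l|=1}|b_k-b_l|^2 .
$$

Hence the symbol $\hat c$ is smooth, and $\hat c(\xi)\simeq|\xi|^2$ on $[-\pi,\pi]^2$.

Let $R$ be the sequence with symbol $(1-\chi(n|\xi|))/\hat c(\xi)$. Decompose this symbol into pieces supported where $|\xi|\simeq2^i/n$, $i\ge0$. Integration by parts bounds the differences of order $j$ of the $i$-th piece by $C_N(2^i/n)^j(2^i|k|/n)^{-N}$. Thus the differences of order $j\le3$ of $R$ are $O(n^{-j})$ for $|k|\ge n/10$.

Put $\Gamma_k=\chi(2|k|/n)R_k$ and

$$
s^0=1_{\{0\}}-c*\Gamma=(1_{\{0\}}-c*R)+c*(R-\Gamma).
$$

The first term has symbol $\chi(n|\xi|)$. For the second, use

$$
(c*b)_k=\tfrac12\sum_lc_l(b_{k+l}+b_{k-l}-2b_k).
$$

It follows that $s^0$ satisfies (3.3). It is exponentially small for $|k|\ge3n/4$, because $\Gamma$ is supported in $|k|\le n/2$. We obtain $s$ by truncating $s^0$ to $|k|\le n$ and adding the lost mass at the origin.

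**Step 2. An exact projection.** Let $\Pi_0$ be the lattice convolution with $c*\Gamma$. Define $\Theta'\in H_0^1(\omega)$ and $(b_k)$ by

$$
\int\nabla\Theta'\cdot\nabla\xi=\int\varphi\cdot\nabla^\perp\xi\quad(\xi\in H^1_0(\omega)),\qquad b_k=\int\varphi\cdot\nabla^\perp\psi_k ,
$$

and set

$$
\Theta_0=\Pi_0\Theta'+\sum_k(\Gamma*b)_k\psi_k,\qquad z_0=\nabla^\perp\Theta_0 .
$$

The $\psi_k$ are orthogonal to $H^1_0(\omega)$ in the Dirichlet product. Therefore

$$
\int(\Pi_0\varphi-z_0)\cdot\nabla^\perp\xi=0\tag{3.4}
$$

for $\xi\in H^1_0(\omega)$. The identity also holds for $\xi=\psi_l$, where both terms equal $(c*\Gamma*b)_l$. By linearity it holds for $\xi=\Theta_0$, and for every compactly supported $\xi\in H^1$ that is constant on each obstacle.

Taking $\xi=\Theta_0$ gives $\|z_0\|\lesssim\|\varphi\|$. Moreover, $\Delta\Theta_0=\operatorname{curl}\Pi_0\varphi$ in $\omega$, with a constant boundary value on each obstacle. Local elliptic estimates then give $\|z_0\|_{H^3(\omega)}\lesssim\|\varphi\|_{H^3}$.

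The map $\varphi\mapsto z_0$ commutes with lattice translations, so the same bound holds for lattice differences. Finally $\sum_kz_0(\cdot+k)=0$, because $c*\Gamma$ has sum zero and $\sum_k\psi_k=1$.

**Step 3. Localization.** Return to period $\varepsilon$. Since $H^3(Y_f)\subset W^{1,\infty}(Y_f)$, the field $z_0$ satisfies the first bound in (a). For the second, apply to the $H^3(Y_f)$-valued sequence $g_k=z_0(\varepsilon(k+\cdot))$ the inequality

$$
\sup_k|g_k|^2\lesssim\lambda^2\varepsilon^2\sum_k\big(|g_k|^2+\lambda^{-4}|\nabla_\varepsilon^2g_k|^2\big),
$$

which follows from Fourier inversion and the Cauchy–Schwarz inequality.

The kernel $\Gamma$ reaches a distance of at most $\frac12$. All other ingredients of $\Theta_0$ decay exponentially in the number of cells. Hence the $H^4$ norms of $\Theta_0$ on the fluid cells outside $Q_5$ have sum $O(\varepsilon^\infty)$.

Put $\Theta=(\zeta_1\circ\kappa_\varepsilon)\Theta_0$, where $\zeta_1\in C_c^\infty(Q_6)$ equals $1$ near $\overline{Q_5}$. This gives (a) and (b).

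For (c), write $g=\nabla^\perp\psi$ with $\psi$ of mean zero in $Q_8$. Take $\xi=(\zeta_2\circ\kappa_\varepsilon)\psi$ in (3.4), where $\zeta_2\in C_c^\infty(Q_7)$ equals $1$ near $\overline{Q_6}$. Since $\Pi\varphi-\Pi_0\varphi$ and $z-z_0$ are $O(\varepsilon^\infty)$ in $L^2$, the claim follows. ∎

### 3.2. Proof of Proposition 3.1

We have $\langle w,\varphi\rangle=\langle u',\Pi\varphi\rangle$ and $\|\Pi\varphi\|\lesssim\min\{\|\varphi\|,\rho\|\nabla_\varepsilon\varphi\|\}$. Together with (1.5) and (2.2), this proves (3.1).

For (3.2), let $\|\varphi\|_\lambda\le1$ and take $z$ from Lemma 3.2. Let $\Theta_k$ be the value of $\Theta$ on the $k$-th obstacle. With $\ell=\ell_0\sqrt h$, set

$$
z_\ell=z-\nabla^\perp\big(\chi(d/\ell)(\Theta-\Theta_k)\big)\qquad\text{in }\square_k .
$$

This field is admissible, and in $\square_k$

$$
|z-z_\ell|\lesssim Z_k1_{\{d<\ell\}},\qquad|Dz_\ell|\lesssim Z_k\big(1+\ell^{-1}1_{\{d<\ell\}}\big).
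$$

Both $z$ and $z_\ell$ vanish on the obstacles. By (a),

$$
\|d(z-z_\ell)\|\lesssim\ell^{3/2},\qquad\|z_\ell\|+\|Dz_\ell\|\lesssim\ell^{-1/2},\qquad|Dz_\ell|\lesssim\lambda/d .
$$

The map $z\mapsto z_\ell$ is linear and is the same in every cell. So (b) gives $|\sum_kDz_\ell(\cdot+\varepsilon k)|\le O(\varepsilon^\infty)/d$. Since $V$ is periodic, Hardy's inequality yields $\langle V\otimes V,Dz_\ell\rangle=O(\varepsilon^\infty)J$. It also yields

$$
|\langle u\otimes u-V\otimes V,Dz_\ell\rangle|\lesssim\lambda\int_{Q_7}|u'|\,\frac{|u|+|V|}{d}\lesssim\lambda E^{1/2}J .
$$

Now apply (c) with $g=\delta_hu(t)$ and write $z=(z-z_\ell)+z_\ell$. Use Hardy's inequality for the first part and (2.1) for the second. We obtain

$$
\|\delta_hw(t)\|_{-\lambda}\lesssim\ell^{3/2}\big(J(t)+J(t-h)\big)+\big(\ell^{-1/2}+\lambda E^{1/2}\big)\int_{t-h}^tJ+O(\varepsilon^\infty)\|\delta_hu(t)\|_{L^2(Q_8)}.
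$$

Taking the norm in $L^2(0,T)$ gives (3.2), with $\gamma_h=O(\varepsilon^\infty)h^{-1/2}\|\delta_hu\|_{L^2(Q_8\times(0,T))}$. Lemma 7.1 shows that $\sum_h\gamma_h=O(\varepsilon^\infty)$. ∎

## 4. Boundary-layer correctors

Fix $\zeta_0\in C_c^\infty(Q_2)$ equal to $1$ on $Q_{3/2}$. Put $\zeta=\zeta_0\circ\kappa_\varepsilon$ and $\eta=\zeta^2$.

We correct the divergence of $\eta w$ by a gradient, which is orthogonal to $\partial_tw$. This gradient does not vanish on the obstacles. It is controlled in $H^1$ but not in $L^\infty$, so we restore the no-slip condition one frequency at a time, with thinner layers for higher frequencies.

**Proposition 4.1 (boundary-layer correctors).** *There is a linear, time-independent map $w\mapsto(q,\Phi)$, with $q$ and $\Phi$ supported in $Q_4$, such that $\phi=\eta w-\nabla q+\Phi$ is admissible and*

$$
\|\phi\|+\|\nabla^2q\|\lesssim J,\qquad\|D\Phi\|\le\sigma(\rho)J,\tag{4.1}
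$$

$$
d^2|D\Phi|\le\sigma(\rho)E^{1/2},\tag{4.2}
$$

$$
\sup_{t,h}\Big|\frac1h\int_0^t\langle\delta_hw,\Phi\rangle\,ds\Big|\le\sigma(\rho)M^2(1+E)^{7/8}+o(1).\tag{4.3}
$$

### 4.1. Construction

Let $\mathcal N(x)=\frac1{2\pi}\chi(|x|)\log|x|$. Then $\Delta\mathcal N$ is the Dirac mass minus a function $\varrho\in C_c^\infty$. The function $K=\mathcal N-\mathcal N(2\,\cdot)$ also belongs to $C_c^\infty$.

Let $m_*$ be the first integer with $2^{-m_*}<\varepsilon\operatorname{dist}(O,\partial O')$. With $K_m=K(2^m\cdot)$,

$$
\mathcal N=\mathcal N(2^{m_*}\cdot)+\sum_{0\le m<m_*}K_m .
$$

Put

$$
g=\nabla\eta\cdot w,\qquad q=\mathcal N*g,\qquad a^0=\nabla K*g+\varrho*(\eta w),\qquad a^m=\nabla K_m*g\quad(1\le m<m_*).
$$

The field $\eta w-\nabla q-\varrho*(\eta w)$ is divergence-free in $\mathbb R^2$. Since $g=0$ on $\varepsilon(k+O')$, this field equals $\eta w-\sum_ma^m$ on $\varepsilon(k+O)$. In particular, $\sum_ma^m$ is divergence-free there.

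On the same square define the linear operator

$$
\Psi_ka(x)=\int_0^1(x-\varepsilon k)^\perp\cdot a\big(\varepsilon k+\tau(x-\varepsilon k)\big)\,d\tau .
$$

It satisfies $\nabla^\perp\Psi_ka=a$ whenever $a$ is divergence-free on that square. With $\ell_m=\ell_02^{-m/32}$, let

$$
H^m=\nabla^\perp\big(\theta_{\ell_m}\Psi_ka^m\big)\quad\text{on each }\varepsilon(k+O),
$$

and let $H^m=0$ elsewhere. These fields are smooth and divergence-free. By linearity, $\sum_mH^m=\sum_ma^m$ on the obstacles.

Finally set

$$
\Phi^0=H^0-\varrho*(\eta w),\qquad\Phi^m=H^m\quad(m\ge1),\qquad\Phi=\sum_m\Phi^m .
$$

Then $\phi=\eta w-\nabla q+\Phi$ is divergence-free and vanishes on the obstacles.

### 4.2. Proof of Proposition 4.1

**Step 1. Estimates for one layer.** Recall that $\varepsilon2^m\lesssim1$ and $\|\nabla^jK_m\|_{L^1}\lesssim2^{(j-2)m}$. For $b\in L^2$ we therefore have

$$
\|\nabla\eta\,(\nabla^{j+1}K_m*b)\|_{2^m}\lesssim2^{(j-1)m}\|b\|.
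$$

By duality, for each fixed $j$,

$$
\|\nabla^ja^m\|\lesssim2^{(j-1)m}\|w\|_{-2^m}.\tag{4.4}
$$

The field $\varrho*(\eta w)$ satisfies the same estimates with $m=0$, here and below.

Put $N^m_k=\sum_{i\le4}\sup_{\square_k}|D^ia^m|$. Sobolev's inequality, applied at the scales $\varepsilon$ and $2^{-m}$, gives

$$
\Big(\varepsilon^2\sum_k(N_k^m)^2\Big)^{1/2}\lesssim2^{-m}\|w\|_{-2^m},\qquad\max_kN_k^m\lesssim\|w\|_{-2^m}.\tag{4.5}
$$

The same bounds hold with $2^{-jm}\nabla_\varepsilon^ja^m$, $j\le2$, in place of $a^m$. Also, $\nabla_\varepsilon$ commutes with the map $a^m\mapsto H^m$.

By (1.6), for $i\le3$ and in $\square_k$,

$$
|D^iH^m|\lesssim\frac{N_k^m}{(m+1)\,d^{\,i+1}}\quad(\ell_m^2\le d\le\ell_m),\qquad|D^iH^m|\lesssim N_k^m\quad(d\le\ell_m^2),\tag{4.6}
$$

and $H^m=0$ where $d\ge\ell_m$. Since $\ell_m^{-8}\simeq2^{m/4}$ and $\ell_m^{1/2}\simeq2^{-m/64}$, it follows that

$$
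\|\Phi^m\|_{2^m}\lesssim2^{-3m/4}\|w\|_{-2^m},\qquad\|d\,\Phi^m\|\lesssim2^{-m-m/64}\|w\|_{-2^m}.\tag{4.7}
$$

The first bound and (3.1) give $\|\Phi\|+\|D\Phi\|\lesssim\rho^{3/4}J$. Moreover $\|q\|_{H^2}\lesssim\|\Delta q\|\lesssim\|g\|\lesssim J$. This proves (4.1).

**Step 2. Proof of (4.2).** Let $\mathsf k(\xi)=|\xi|(1+|\xi|)^4|\hat K(\xi)|$. For $m\ge1$, Fourier inversion and the Cauchy–Schwarz inequality give

$$
\max_kN_k^m\lesssim2^{-m}\int\mathsf k(2^{-m}\xi)|\hat g|\,d\xi\lesssim\Big(\int\mathsf k(2^{-m}\xi)|\hat g|^2d\xi\Big)^{1/2}.
$$

As $\sum_m\mathsf k(2^{-m}\xi)\lesssim1$, we get $\sum_m(\max_kN^m_k)^2\lesssim E$. On the other hand, (4.5) and (3.1) give $\max_kN_k^m\lesssim\rho2^mE^{1/2}$.

Use the latter bound for $m<m_0$ and the Cauchy–Schwarz inequality for $m\ge m_0$. The factor $1/(m+1)$ in (4.6) is square summable, so

$$
d^2|D\Phi|\lesssim\big(\rho2^{m_0}+m_0^{-1/2}\big)E^{1/2}\qquad\text{for every }m_0\ge1 .
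$$

Optimizing in $m_0$ proves (4.2).

**Step 3. Proof of (4.3).** Put $I^m_h=h^{-1}\int_0^t\langle\delta_hw,\Phi^m\rangle\,ds$. From $\delta_{2h}w(s)=\delta_hw(s)+\delta_hw(s-h)$ we obtain

$$
I^m_{2h}-I^m_h=\frac1{2h}\int_0^t\langle\delta_hw(s-h),\delta_h\Phi^m(s)\rangle\,ds-\frac1{2h}\int_{t-h}^t\langle\delta_hw,\Phi^m\rangle\,ds=:B_{m,h}-B'_{m,h}.
$$

Let $\mu_{m,h}$ be the left side of (3.2) with $\lambda=2^m$, and let $\Lambda_m=2^m(1+E)^{1/2}$. Proposition 3.1 gives

$$
\mu_{m,h}\lesssim M\min\{1,\ \rho2^m,\ h^{3/4}+h\Lambda_m\}+h^{1/2}\gamma_h.\tag{4.8}
$$

The linear estimates (4.7) apply to $\delta_hw$ as well. With Hardy's inequality and (3.1), they yield

$$
|B_{m,h}|\lesssim h^{-1}\mu_{m,h}\min\{2^{-m-m/64}M,\ 2^{-3m/4}\mu_{m,h}\},\qquad
|B'_{m,h}|\lesssim h^{-1/2}\mu_{m,h}2^{-3m/4}E^{1/2}.
$$

Leave aside $\gamma_h$ for the moment.

- If $h\ge\Lambda_m^{-4}$, then $\mu_{m,h}\lesssim Mh\Lambda_m$. The first entry of the minimum gives $|B_{m,h}|\lesssim M^22^{-m/64}(1+E)^{1/2}$. We may multiply this bound by $(h\Lambda_m^4)^{1/512}\ge1$.
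- If $h<\Lambda_m^{-4}$, then $\mu_{m,h}\lesssim Mh^{3/4}$. The second entry gives $|B_{m,h}|\lesssim M^22^{-3m/4}h^{1/2}$.
- In both cases $\mu_{m,h}\lesssim M(h\Lambda_m)^{5/8}$. Hence $|B'_{m,h}|\lesssim M(1+E)^{13/16}(2^{-m}h)^{1/8}$.

Using also $\mu_{m,h}\lesssim M\rho2^m$, we arrive at

$$
|B_{m,h}|+|B'_{m,h}|\lesssim M^2(1+E)^{7/8}\min\big\{(2^{-m}h)^{1/512},\ \rho2^m/h\big\}.
$$

The sum of this minimum over $m$ and $h$ is bounded, and it tends to zero with $\rho$ by dominated convergence.

In the three cases above, the term $\gamma_h$ adds $O(\varepsilon^{-2}\gamma_h)$, $O(\gamma_h^2)$ and $O(\gamma_h)$, respectively. Since $m_*=O(|\log\varepsilon|)$, these contributions have sum $o(1)$.

Finally $|I_1^m|\lesssim M^22^{-3m/4}\min\{1,\rho2^m\}$. Telescoping in $h$ and summing in $m$ proves (4.3). ∎

## 5. Proof of Theorem 1.1

### 5.1. Proof of Proposition 2.1

The operator $\Pi$ is symmetric and preserves admissible fields. Hence $w$ satisfies (2.1) in $Q_5$, with $\Pi f$ in place of $f$ and $G=\Pi(u\otimes u)$ in place of $u\otimes u$.

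Integrate this equation over $(s-h,s)$, with the test field $\phi(s)$ of Proposition 4.1. Divide by $h$ and integrate over $s\in(0,t)$. We have

$$
\langle\delta_hw,\nabla q\rangle=0,\qquad\langle\delta_hw,\eta w\rangle\ge\tfrac12\delta_h\|\zeta w\|^2 .
$$

At fixed $\varepsilon$, both $G$ and $D\phi$ are square integrable in space-time, so we may let $h\to0$. By (4.1) and (4.3),

$$
\frac12\|\zeta w(t)\|^2+\int_0^t\|\zeta Dw\|^2\le\int_0^t\langle G,D\phi\rangle+CM\beta+\sigma(\rho)M^2(1+E)^{7/8}+o(1).\tag{5.1}
$$

It remains to estimate $\langle G,D\phi\rangle$.

**Step 1. The correctors.** Since $d$ is periodic, Hardy's inequality gives $\int_{Q_4}|G|/d^2\lesssim J^2$. Summing (1.5) over the cells gives $\varepsilon\|u\|_{L^4}^2\lesssim E_c^{1/2}J$. The same bound follows for $\varepsilon\|G\|_{L^2(Q_4)}$ and for $\varepsilon\|w\|_{L^4}^2$. Therefore

$$
|\langle G,D\Phi\rangle|\le\sigma(\rho)E^{1/2}J^2,\qquad|\langle G,D\nabla q\rangle|\lesssim E_c^{1/2}J^2 .
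$$

**Step 2. The principal terms.** The operator $\Pi$ annihilates periodic functions and commutes with multiplication by them. Thus

$$
G=w\otimes w+(V\otimes w+w\otimes V)+(u'\otimes u'-w\otimes w)-S(u'\otimes u').\tag{5.2}
$$

For the first term,

$$
|\langle w\otimes w,D(\eta w)\rangle|=\frac12\Big|\int|w|^2w\cdot D\eta\Big|\lesssim E_c^{1/2}J^2 .
$$

For the second, integration by parts gives

$$
\langle V\otimes w+w\otimes V,D(\eta w)\rangle=\frac12\int|w|^2\,(V\cdot D\eta-\eta\,D\cdot V)-\int\eta\,(w\otimes w):DV .
$$

Apply (1.5) in each cell, with $|V|_k+|DV|_k\lesssim J$ and $|D\zeta|\lesssim\varepsilon$. The right side is then at most

$$
\tfrac12\|\zeta Dw\|^2+CJ^2\|\zeta w\|^2+o(1)J^2 .
$$

**Step 3. The remainders.** By (3.3) and the definition of $\nu$, on the cells meeting $Q_4$,

$$
|v|_k\le C_\rho E^{1/2},\qquad|Dv|_k\le C_\rho\nu,\qquad|DS(\eta w)|_k\le C_\rho(\nu+\varepsilon J).\tag{5.3}
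$$

For the last bound, replace $\eta$ in each cell by its value at the centre, at a cost $C_\rho\varepsilon J$. What remains is an average of translates of $Du'$ with a Lipschitz weight.

Since $|u'\otimes u'-w\otimes w|\le|v|(|u'|+|w|)$, Hölder's inequality and (1.5) give

$$
|\langle u'\otimes u'-w\otimes w,D(\eta w)\rangle|\lesssim\max_k\big(|v|_k|Dv|_k\big)^{1/2}E^{1/4}J^{3/2}\le C_\rho E^{1/2}\nu^{1/2}J^{3/2}.
$$

Similarly,

$$
|\langle S(u'\otimes u'),D(\eta w)\rangle|\lesssim\max_k|DS(\eta w)|_k\,\|u'\|\,\|Du'\|\le C_\rho E^{1/2}(\nu+\varepsilon J)J .
$$

As $\nu\lesssim J$, the time integrals of both terms are at most $C_\rho M^{3/2}(\bar\nu E)^{1/2}+o(1)$.

Insert these estimates into (5.1). Gronwall's lemma contributes the factor $e^{CM^2}$ and gives (2.3). ∎

### 5.2. Strong two-scale compactness

We return to the original variables and put $\mathcal H=L^2(Y\times(0,T))$. By (1.2) and two-scale compactness [Al, CDG], a subsequence of $U_\varepsilon$ converges weakly in $L^2(\Omega\times(0,T);H^1(Y))$. The limit $U$ lies in the space stated in Theorem 1.1. Its mean $u_0(t)$ lies in $L^2_\sigma(\Omega)$, the $L^2$ closure of the divergence-free test fields.

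Passing to a further subsequence, we may assume that

$$
\Big(\int_0^T|Du_\varepsilon|^2dt\Big)dx\rightharpoonup\mathfrak m,\qquad\|U_\varepsilon-U\|_{\mathcal H}^2\,dx\rightharpoonup\mathfrak n
$$

as measures.

The quadratic forms $b\mapsto\|\int_\Omega b\,\nabla_yU_\varepsilon\,dx\|_{\mathcal H}^2$ on $L^2(\Omega)$ are nonnegative and have bounded trace. We may assume that they converge pointwise, and the limit has finite trace by Fatou's lemma. The spectral theorem then provides $\Xi\in L^2(\Omega;\ell^2)$ with

$$
\lim_{\varepsilon\to0}\Big\|\int_\Omega b\,\nabla_yU_\varepsilon\,dx\Big\|_{\mathcal H}=\Big\|\int_\Omega b\,\Xi\,dx\Big\|_{\ell^2}\qquad\text{for all }b\in L^2(\Omega).\tag{5.4}
$$

Write $E(x_0,r)$, $E_c(x_0,r)$, $\beta(x_0,r)$ and $\bar\nu(x_0,r)$ for the upper limits, as $\varepsilon\to0$, of the quantities of Subsection 2.1.

Almost every $x_0$ satisfies $\sup_rr^{-2}\mathfrak m(Q_r(x_0))<\infty$ and is an $L^2$ Lebesgue point of the Hilbert-valued functions $f$, $U$ and $\Xi$. We consider only such points. There $M$ can be chosen independently of $r$, and $\beta(x_0,r)\to0$ as $r\to0$.

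**Step 1. $E(x_0,r)$ is bounded as $r\to0$.** Take $\rho=1$ and $0<\vartheta\le\frac18$. In the rescaled variables, let $v^*$ be the periodic extension of $v$ from a cell whose closure contains the origin. By (3.3), $|v-v^*|_k\lesssim\vartheta E^{1/2}$ on the cells meeting $Q_{8\vartheta}$, once $\varepsilon$ is small.

Compare $u$ with the periodic field $V+v^*$. By (2.2) and (2.3),

$$
E(x_0,\vartheta r)\le C\vartheta^2E(x_0,r)+C_M\vartheta^{-2}\big(1+E(x_0,r)\big)^{7/8}.
$$

Fix $\vartheta$ with $C\vartheta^2\le\frac14$. Young's inequality gives

$$
E(x_0,\vartheta r)\le\tfrac12E(x_0,r)+C_M .
$$

Each $E(x_0,r)$ is finite by (1.2), and $r^2E(x_0,r)$ is nondecreasing in $r$. Iteration proves the claim.

**Step 2. $E_c(x_0,r)\to0$ for a.e. $x_0$.** Let $\mathcal G_N$ be the set of $x\in\Omega$ with $\operatorname{dist}(x,\partial\Omega)>12/N$ and $E(x,r)\le N$ for all $r\le1/N$. By Step 1, these sets cover $\Omega$ up to a null set.

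Apply Lebesgue's density theorem to $\overline{\mathcal G_N}$. For a.e. $x_0\in\mathcal G_N$, every point of $\overline{Q_{8r}(x_0)}$ lies within $o(r)$ of $\mathcal G_N$. So, given $\tau>0$ and $r$ small, finitely many squares $Q_{\tau r}(x_i)$ with $x_i\in\mathcal G_N$ cover $\overline{Q_{8r}(x_0)}$. The last bound in (2.2) gives

$$
E_c(x_0,r)\le\tau^2\max_iE_c(x_i,\tau r)\lesssim\tau^2N .
$$

Since $\tau$ is arbitrary, the claim follows.

**Step 3. $\bar\nu(x_0,r)\to0$.** Up to an error $o(1)J(t)$, the sum in the definition of $\nu(t)$ equals

$$
\int\tilde b(x)\,\nabla_yU_\varepsilon(x_0+rx,\cdot,t)\,dx,\qquad\tilde b=b-\varpi_0\int b .
$$

The functions $\tilde b$ have mean zero and form a compact subset of $L^2(Q_7)$. Choose a finite $\tau$-net $(\tilde b_i)$ in this set. By (5.4),

$$
\bar\nu(x_0,r)\le C\tau M+\sum_i\Big\|\int\tilde b_i(x)\,\Xi(x_0+rx)\,dx\Big\|_{\ell^2}.
$$

The sum tends to zero with $r$, because $x_0$ is a Lebesgue point of $\Xi$. Now let $\tau\to0$.

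**Step 4. Local periodicity.** By (5.3) and (1.5),

$$
\|u'\|_{L^2(Q_1\times(0,T))}^2\le2T\sup_t\|w\|_{L^2(Q_1)}^2+C_\rho\bar\nu^2 .
$$

The left side does not depend on $\rho$. Apply (2.3), and let first $\varepsilon\to0$, then $r\to0$, and finally $\rho\to0$. Steps 1–3 show that the limit is zero. The unfolding of $V$ is independent of $x$. Hence, for a.e. $x_0$,

$$
\lim_{r\to0}\limsup_{\varepsilon\to0}\ r^{-2}\int_{Q_r(x_0)}\|U_\varepsilon-(U_\varepsilon)_{x_0,r}\|_{\mathcal H}^2\,dx=0,\tag{5.5}
$$

where $(\cdot)_{x_0,r}$ denotes the mean over $x\in Q_r(x_0)$.

**Step 5. Compactness of the means.** Let $\phi^1,\phi^2$ be the columns of the adjugate of the Jacobian matrix of $\kappa$. They belong to $\mathcal V$, vanish near $Y_s$, and have means $e_1,e_2$.

We use two families of test fields:

$$
\varphi_\varepsilon=\sum_j(\varphi_j\circ\kappa_\varepsilon)\,\phi^j(\cdot/\varepsilon),\qquad\text{and}\qquad\varepsilon\nabla^\perp\big(b\,\xi(\cdot/\varepsilon)\big).\tag{5.6}
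$$

Here $\varphi_j,b\in C_c^\infty(\Omega)$, and $\xi$ is smooth, periodic and zero near $Y_s$. Piola's identity gives

$$
\nabla\cdot\varphi_\varepsilon=\det\nabla\kappa_\varepsilon\ (\nabla\cdot\varphi)\circ\kappa_\varepsilon.\tag{5.7}
$$

If $\nabla\cdot\varphi=0$, both fields in (5.6) are admissible. By (1.1) and (1.2), their products with $u_\varepsilon$ are equicontinuous in $t$.

For each $t$, every weak cluster point of $U_\varepsilon(t)$ in $L^2(\Omega\times Y)$ is divergence-free as a periodic field in $y$, vanishes on $Y_s$, and has its mean in $L^2_\sigma(\Omega)$. The limits $\sum_j\varphi_j\phi^j$ and $b\nabla^\perp\xi$ of our test fields span a dense subspace of this class. Indeed, the first family accounts for the mean, and a field of mean zero has a periodic stream function vanishing on $Y_s$.

Consequently $U_\varepsilon(t)\rightharpoonup U(t)$ for every $t$, where $U$ is taken weakly continuous in time. By dominated convergence, $(U_\varepsilon)_{x_0,r}\to(U)_{x_0,r}$ in $L^2(0,T;H^1(Y)^*)$. These means are bounded in $L^2(0,T;H^1(Y))$, so they converge in $\mathcal H$.

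**Step 6. Conclusion.** Combine Step 5 with (5.5) and the Lebesgue property of $U$. We find $\mathfrak n(Q_r(x_0))=o(r^2)$ for a.e. $x_0$, so *the measure $\mathfrak n$ is singular*.

Any weak $L^2(\Omega)$ limit $\mathsf g$ of the nonnegative functions $\|U_\varepsilon-U\|_{\mathcal H}$ satisfies $\mathsf g^2dx\le\mathfrak n$, and therefore vanishes. These functions thus tend to zero in $L^1(\Omega)$. Interpolation with their $L^2$ bound proves assertion 1 of Theorem 1.1.

### 5.3. The limit equations and the pressure

Fix $t$. For a smooth $\phi\in\mathcal V$ put

$$
R_\varepsilon^\phi(x)=\int_0^t\!\!\int_Y\big((U_\varepsilon-U)\otimes(U_\varepsilon-U)\big):\nabla\phi .
$$

Suppose that $\varphi_\varepsilon\in C_c^\infty(\Omega_\varepsilon)^2$ and that $\varphi_\varepsilon-b\phi(\cdot/\varepsilon)$ is uniformly $O(\varepsilon)$, together with its $D$-derivative. Integrating (1.1) in time and unfolding gives

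$$
\int P_\varepsilon(t)\,\nabla\cdot\varphi_\varepsilon=\int_\Omega b\Big\{\mathcal L(U(x);\phi)(t)-\bar\phi\cdot\int_0^tf-R_\varepsilon^\phi\Big\}dx+o(1).\tag{5.8}
$$

**Step 1. The cell equation.** Take $\phi=\nabla^\perp\xi$ and the second field in (5.6). The left side of (5.8) vanishes, and $\bar\phi=0$. Thus $R^\phi_\varepsilon$ converges as a measure to the integrable function $\mathcal L(U(x);\phi)(t)$.

This limit is also dominated by a multiple of the singular measure $\mathfrak n$. Hence

$$
\mathcal L(U(x);\phi)(t)=0\quad\text{for a.e. }x,\qquad R_\varepsilon^\phi\rightharpoonup0 .\tag{5.9}
$$

Such fields $\phi$ are dense among the elements of $\mathcal V$ with mean zero. By separability and Fubini's theorem, $U(x)$ satisfies (1.3) for a.e. $x$, with

$$
\mathcal F_j(x,t):=\mathcal L(U(x);\phi^j)(t),\qquad\mathcal F\in L^\infty(0,T;L^1(\Omega)^2).
$$

**Step 2. Concentrations exert no drag.** In the unit cell put $\phi^j_\ell=\nabla^\perp\big((1-\theta_\ell)\,y^\perp\cdot e_j\big)$. This smooth field belongs to $\mathcal V$, vanishes near $Y_s$, and has mean $e_j$. So (5.9) applies to $\phi^j-\phi_\ell^j$.

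By (1.6), $|\nabla\phi_\ell^j|\lesssim d^{-2}/|\log\ell|$. Hardy's inequality and (1.2) give

$$
\|R_\varepsilon^{\phi^j_\ell}\|_{L^1(\Omega')}\le C/|\log\ell|\qquad\text{for }\Omega'\Subset\Omega\text{ and small }\varepsilon .
$$

Letting $\ell\to0$, we conclude that $R_\varepsilon^{\phi^j}\rightharpoonup0$.

**Step 3. The pressure.** Let $\mathcal O$ be the fluid part of two adjacent perforated cells. Apply Nečas' inequality [Ga] to the time-integrated equation on $\mathcal O$. With (1.5) and Young's inequality, it gives

$$
\inf_c\|P_\varepsilon(t)-c\|_{L^1(\mathcal O)}\lesssim\varepsilon\Big\{\varepsilon^2+\int_{\mathcal O}|u_\varepsilon(t)|^2+\int_0^T\!\!\int_{\mathcal O}\big(|f|^2+|Du_\varepsilon|^2\big)\Big\}.
$$

The sum over all such pairs is $O(\varepsilon)$. Hence the step function formed by the fluid means of $P_\varepsilon(t)$ is bounded in $BV_{\rm loc}(\Omega)/\mathbb R$. It differs from $P_\varepsilon(t)$ by $O(\varepsilon)$ in $L^1_{\rm loc}$. So $P_\varepsilon(t)$ is precompact in $L^1_{\rm loc}(\Omega)/\mathbb R$.

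Let $P_0(t)$ be a cluster point. Apply (5.8) to the two terms of the first field in (5.6), now with arbitrary $\varphi$. By (5.7), Step 2 and $\int_Y\det\nabla\kappa=1$,

$$
\nabla P_0(t)=\int_0^tf-\mathcal F(t).
$$

This determines $P_0(t)$ up to a constant and proves assertion 2. Since $\Omega$ is Lipschitz, the mean-zero choice of $P_0$ belongs to $L^\infty(0,T;W^{1,1}(\Omega))$.

Finally $\partial_t\mathcal F=f-\nabla p_0$. Step 1, Lemma 7.2 and $u_0(t)\in L^2_\sigma(\Omega)$ give assertion 3. ∎

## 6. Proof of Theorem 1.2

Let $\mathbb E=H^1(0,T';L^2(Y_f))\cap L^2(0,T';H^2(Y_f))$, with zero initial values. It embeds in $C([0,T'];H^1(Y_f))$.

We use the classical strong solvability of the planar Navier–Stokes equations [Te, Ch. III]. Its proof, by testing with the Stokes operator, applies to the cell problem and to its linearizations. Thus $\mathcal W:L^2(0,T')^2\to\mathbb E$ is smooth. This map and each of its derivatives are bounded on bounded sets, uniformly in $T'\le T$. The mean-zero pressure $\pi$ is likewise bounded in $L^2(0,T';H^1(Y_f))$.

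### 6.1. Error estimate on the velocity

The zero extension of $u_0$ is divergence-free. So it equals $\nabla^\perp\Psi$, where $\Psi$ is spatially constant on each component of $\mathbb R^2\setminus\Omega$. As a function with values in $H^1(0,T')$, $\Psi$ is Lipschitz on $\mathbb R^2$ and $C^{1,1}$ in $\Omega$.

Call $k$ *interior* if $\operatorname{dist}(\varepsilon k,\mathbb R^2\setminus\Omega)\ge5\varepsilon$. For interior $k$, let $u^k=U(\varepsilon k,\cdot/\varepsilon,\cdot)$, and let $\pi^k$ be the corresponding cell pressure, evaluated at $x/\varepsilon$. Let $\psi^k$ be the stream function of $u^k$ that equals $\Psi(\varepsilon k)$ on the $k$-th obstacle.

For all other $k$, put $\pi^k=0$, and let $\psi^k$ be the value of $\Psi$ on the nearest component of $\mathbb R^2\setminus\Omega$.

Take a smooth partition of unity $\chi_k=\chi_0(\cdot/\varepsilon-k)$, with $\chi_0\ge0$ supported in $2Y$ and equal to $1$ near $Y_s$. Set

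$$
u^*=\nabla^\perp\sum_k\chi_k\psi^k,\qquad p^*=p_0+\varepsilon\sum_k\chi_k\pi^k .
$$

For small $\varepsilon$, the field $u^*$ is admissible in $\Omega_\varepsilon$, and $u^*(0)=0$.

Let $k,l$ be neighbouring interior indices. The mean of $u^k$ is $\nabla^\perp\Psi(\varepsilon k)$. Hence, on the $l$-th obstacle,

$$
\psi^k=\Psi(\varepsilon k)+\varepsilon(l-k)\cdot\nabla\Psi(\varepsilon k)=\psi^l+O(\varepsilon^2).
$$

Also $u^k-u^l=O(\varepsilon)$ in the rescaled $\mathbb E$ norm. It follows that $u^*-u^k=O(\varepsilon)$ in this norm on $\square_k$, whenever $k$ and all its neighbours are interior. On the remaining $O(1/\varepsilon)$ cells that meet $\Omega$, we have $u^*=O(1)$.

The residual

$$
\mathcal R=\partial_tu^*+u^*\cdot Du^*-\varepsilon^2\Delta u^*+\nabla p^*-f
$$

equals $F(\varepsilon k)-F(x)+O(\varepsilon)$ on cells of the first kind, and $O(1)$ on the others, in mean square. Therefore $\|\mathcal R\|_{L^2(\Omega_\varepsilon\times(0,T'))}\le C\sqrt\varepsilon$.

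For $z=u_\varepsilon-u^*$, the energy identity and Ladyzhenskaya's inequality in each cell give

$$
\frac12\frac d{dt}\|z\|^2+\|Dz\|^2\le\|\mathcal R\|\,\|z\|+C\max_k|Du^*|_k\,\|z\|\big(\|z\|+\|Dz\|\big).
$$

The maximum is bounded in $t$ and $\varepsilon$. Gronwall's lemma bounds $z$ by $C\sqrt\varepsilon$ in the energy norm. The unfolding of $u^*$ is within $C\sqrt\varepsilon$ of $U$ in the same norm, which proves (i). ∎

### 6.2. Existence of regular solutions

Let $z^j$ be the $L^2$ projection of $e_j$ onto the closure of $\mathcal V$. It is smooth in $\overline{Y_f}$ and tangent to $\partial Y_s$. The matrix $A^0_{ij}=\int z^i\cdot z^j$ is positive definite, because every vector is the mean of an element of $\mathcal V$.

Multiplying the cell equation by $z^j$ gives

$$
\partial_t\mathcal K[F]=A^0F+\mathcal B[F],\qquad\mathcal B_j[F]=\int_{Y_f}(\Delta W-W\cdot\nabla W)\cdot z^j,\qquad W=\mathcal W[F].
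$$

By integration by parts and the trace inequality,

$$
\Big|\int_{Y_f}\Delta W\cdot z^j\Big|\lesssim\|W\|_{H^1}^{1/2}\|W\|_{H^2}^{1/2}.
$$

Thus the linear and the quadratic term both map $\mathbb E$ into $L^4(0,T')$. Consequently $\mathcal B$ is smooth on $L^2(0,T')^2$, $\mathcal B[0]=0$, and each derivative of $\mathcal B$ is $O(T'^{1/4})$ on bounded sets.

Let $\mathcal X=C^{1,\alpha}(\overline\Omega;L^2(0,T')^2)$, which contains $f$. For $g\in\mathcal X$, let $\mathcal Qg$ be the gradient for which $g-A^0\mathcal Qg$ takes values in $L^2_\sigma(\Omega)$. Apply the Schauder estimate for the Neumann problem after pairing with unit vectors of $L^2(0,T')$. It shows that $\mathcal Q$ is bounded on $\mathcal X$, uniformly in $T'$.

System (1.4) now reads

$$
F+\mathcal Q\mathcal B[F]=f-\mathcal Q(A^0f).
$$

On each ball of $\mathcal X$, the map $\mathcal Q\mathcal B$ has Lipschitz constant $O(T'^{1/4})$. The contraction principle gives a solution for small $T'$.

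For $T'=T$, note that $\mathcal Q\mathcal B'[0]$ is causal and commutes with time delays. Divide $(0,T)$ into short intervals. Then $I+\mathcal Q\mathcal B'[0]$ is block triangular with invertible diagonal blocks. The inverse function theorem gives a solution for small $f$. This proves (ii). ∎

## 7. Appendix

**Lemma 7.1 (a rough global bound).** *The solution of (1.1) satisfies*

$$
\sum_hh^{-1/2}\|\delta_hu_\varepsilon\|_{L^2(\Omega\times(0,T))}\le C\varepsilon^{-5/2}.
$$

*Proof.* Put $z=\delta_hu_\varepsilon$, $X^2=\int_0^T\|z\|^2$ and $X_1^2=\int_0^T(\|z\|^2+\|Dz\|^2)$. By (1.2), $X_1\le C$ and $\|u_\varepsilon\|_{L^4}^2\le C\varepsilon^{-1}\|Du_\varepsilon\|$.

Integrate (1.1) over $(t-h,t)$, test with $z(t)$, and integrate in $t$. This gives

$$
X^2\le C\varepsilon^{-1}hX_1 .
$$

The energy identity for the difference of two solutions gives

$$
\tfrac12\tfrac d{dt}\|z\|^2+\|Dz\|^2\le\|\delta_hf\|\,\|z\|+C\varepsilon^{-1}\|Du_\varepsilon\|\,\|z\|\,\|Dz\| .
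$$

Hence $X_1^2\le e^{C/\varepsilon^2}X$ by Gronwall's lemma. Combining these bounds,

$$
h^{-1/2}X\le\min\{C\varepsilon^{-1/2},\ e^{C/\varepsilon^2}h^{1/6}\}.
$$

Use the first entry for the first $O(\varepsilon^{-2})$ values of $h$, and the second for the rest. ∎

**Lemma 7.2 (uniqueness for the cell problem).** *For each $\mathcal F\in L^1(0,T)^2$, problem (1.3) has at most one solution in $L^2(0,T;\mathcal V)$.*

No bound in $L^\infty(0,T;L^2)$ is assumed, so the usual proof needs a modification.

*Proof.* Let $W_1,W_2$ be solutions, and let $N=2^j$ with $j\ge4$. Write $W_1-W_2=W_-+W_+$, where $W_-$ is the projection onto the Stokes eigenfunctions in $\mathcal V$ with eigenvalues at most $N^2$.

By (1.3), $W_-$ is absolutely continuous and $W_-(0)=0$. With $\mathsf b(a,b,c)=\int_Y(a\cdot\nabla b)\cdot c$,

$$
\frac12\frac d{dt}\|W_-\|^2+\|\nabla W_-\|^2=\mathsf b(W_1,W_-,W_+)-\mathsf b(W_+,W_2,W_-)-\mathsf b(W_-,W_2,W_-).
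$$

We estimate the three terms in turn.

- In two dimensions $\|W_1\|_{L^j}\lesssim\sqrt j\,\|\nabla W_1\|$. The $H^2$ estimate for the Stokes system gives $\|\nabla W_-\|_{L^{2j/(j-2)}}\lesssim N^{1+2/j}\|W_-\|=4N\|W_-\|$. So the first term is at most $C\sqrt j\,N\|W_+\|\,\|\nabla W_1\|\,\|W_-\|$.
- Ladyzhenskaya's inequality gives $\|W_+\|_{L^4}\|W_-\|_{L^4}\lesssim\|\nabla W_+\|\,\|W_-\|$. So the second term is at most $C\|\nabla W_+\|\,\|\nabla W_2\|\,\|W_-\|$.
- The third term is at most $\|\nabla W_-\|^2+C\|\nabla W_2\|^2\|W_-\|^2$.

Gronwall's lemma now yields, with $C$ independent of $j$,

$$
\sup_t\|W_-\|^2\le C\int_0^T\big(j\,4^j\|W_+\|^2+\|\nabla W_+\|^2\big)\,dt .
$$

The second term tends to zero as $j\to\infty$. For the first,

$$
\sum_j4^j\int_0^T\|W_+\|^2\lesssim\int_0^T\|\nabla(W_1-W_2)\|^2<\infty .
$$

Since $\sum_j1/j=\infty$, the first term tends to zero along a subsequence. Hence $W_1=W_2$. ∎
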